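# Co-existence of traveling waves in the KPP-Fisher equation with advanced argument: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasik, Kopfová, Nábělková and Trofimchuk proved that the equation $u_t=u_{xx}+u(1-u(t+\tau,x))$ can have, at one and the same speed, a monotone wavefront, a three-dimensional family of wavefronts containing it, and an asymptotically periodic semi-wavefront. We give a short, self-contained proof of their full theorem. It rests on a monotonicity lemma for the quotient of two solutions and a contraction lemma for exponential series, each used twice. We also show that, for all $\tau>0$ and all speeds $c\ge2$, every positive periodic profile is the limit at $+\infty$ of a semi-wavefront.

## 1. Introduction and main results

The subject of this note is the multiplicity of traveling waves for the nonlocal KPP-Fisher equation
$$u_t=u_{xx}+u(1-K*u),\qquad u\ge0,\quad (t,x)\in\mathbb R^2, \tag{1}$$
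where $K$ is a probability kernel in the space variable. The simplest model in which an individual competes only with its right neighbors is the equation with advanced argument
$$u_t(t,x)=u_{xx}(t,x)+u(t,x)\bigl(1-u(t+\tau,x)\bigr),\qquad \tau>0. \tag{2}$$
Indeed, substituting $u=\phi(x+ct)$ into (2), or into (1) with $K$ the unit mass at $-c\tau$, gives the same profile equation
$$\phi''(t)-c\phi'(t)+\phi(t)\bigl(1-\phi(t+c\tau)\bigr)=0,\qquad t\in\mathbb R. \tag{3}$$
A bounded non-negative solution of (3) with $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>0$ is called a *semi-wavefront*. It is a *wavefront* if $\phi(+\infty)=1$, and a *proper* semi-wavefront otherwise.

### 1.1. Right interactions: the co-existence theorem

Semi-wavefronts for (1) were constructed by Berestycki *et al.* [1]. Fang and Zhao [4] characterized the kernels and speeds admitting a monotone wavefront and proved its uniqueness among monotone wavefronts. A piecewise linear model of Nadin *et al.* [12] suggested that waves of several shapes may share one speed. The main result of Hasik *et al.* [7, Theorem 3] confirms this prediction. We prove it in the following form.

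**Theorem 1.** *Let $\Omega$ be the open unit ball of $\mathbb R^3$. For each $\tau>3\pi/2$ there is $c_*(\tau)>2$ such that the following holds for every $c>c_*(\tau)$.*

1. *Equation (3) has a family of wavefronts $\phi(\cdot,\zeta,c)$, $\zeta\in\Omega$, and the map $\zeta\mapsto\phi(\cdot,\zeta,c)$ is a continuous injection of $\Omega$ into $C_b(\mathbb R,\mathbb R)$. Up to translation, exactly one member of the family is monotone. All the others oscillate around $1$ at $+\infty$.*

2. *If $\tau$ is sufficiently close to $3\pi/2$, then (3) also has a proper semi-wavefront $\psi$ and a periodic solution $\psi_\infty$ such that $\psi(t)-\psi_\infty(t)\to0$ as $t\to+\infty$. The minimal period of $\psi_\infty$ is close to $2\pi c$:*
$$\omega(c)=2\pi c\,\bigl(1+O(\tau-3\pi/2+c^{-2})\bigr).$$
*Moreover, $\psi_\infty$ is sinusoidal: it oscillates around $1$ and has exactly two critical points in $[0,\omega(c))$.*

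In [7], the first part is obtained for $\tau\in(3\pi/2,7\pi/2)$. The proof of the theorem given there is the only one known to us. It constructs connecting orbits for $c=\infty$ and continues them through a singular perturbation. This requires the Fredholm theory of Hale and Lin [6], Huang's method for point-to-periodic connections [9], the Krisztin–Walther–Wu theory of positive feedback equations [10], normal forms [3], and a theorem of Mallet-Paret and Sell [11].

### 1.2. Case $c\ge2$: every periodic profile is reached by a semi-wavefront

Most of that work serves to connect $0$ with the periodic solution. Our main observation is that this connection can be chosen so that it becomes *monotone after division by the periodic solution*. It can then be constructed directly at the given speed, with no hyperbolicity or smallness assumption.

**Theorem 2.** *Let $\tau>0$, $c\ge2$, and let $P$ be a positive periodic solution of (3). Then (3) has a positive solution $\psi$ such that $\psi/P$ is non-decreasing, tends to $0$ at $-\infty$, and tends to $1$ at $+\infty$.*

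The rest of Theorem 1 is essentially local near the equilibrium $1$, where we write the solutions as convergent series. Apart from basic facts on linear ordinary differential equations, we use only the Banach and Brouwer fixed point theorems, the Arzelà–Ascoli theorem and the scalar implicit function theorem. No result from the bibliography enters the proofs.

The individual devices are not new. The rescaling (4) comes from [7], as does the use of the leading exponent to tell oscillating fronts from monotone ones. The inequality $r>0$ in Lemma 1 is a variant of the bound on $\phi'/\phi$ in [7, Lemma 3]. Division by a positive solution is the classical Jacobi substitution, and the passage to the limit in Section 3 is in the spirit of Dancer and Hess [2]. The series in Section 4 goes back to Poincaré and Lyapunov; see [5, 8] for delay equations. Section 5 is a Lyapunov–Schmidt treatment of a Hopf bifurcation in the algebra $\ell^1$, as in the work of van den Berg and Jaquette [13] on Wright's equation.

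The two basic lemmas are proved in Section 2, and Theorem 2 in Section 3. Sections 4 and 5 deal with the two parts of Theorem 1.

## 2. Two auxiliary results

Set $\epsilon=c^{-2}\in(0,1/4]$ and $v(t)=\phi(-ct)$. Then (3) becomes
$$\epsilon v''(t)+v'(t)+v(t)\bigl(1-v(t-\tau)\bigr)=0, \tag{4}$$
and the condition $\phi(-\infty)=0$ becomes $v(+\infty)=0$. On each successive interval of length $\tau$, (4) is a linear ordinary differential equation. Hence the data $(v|_{[-\tau,0]},v'(0))\in C[-\tau,0]\times\mathbb R$ determine a unique solution on $[0,+\infty)$. It depends continuously on the data, uniformly on compact intervals.

### 2.1. Monotonicity of the quotient

Let $p$ be a positive periodic solution of (4), possibly $p\equiv1$, and put $M=\max p$. For another solution $v$, define
$$r=v'+2v,\qquad y=1-v/p,\qquad q=p'v-pv'.$$
Substitution into (4) gives
$$\epsilon r'+(1-2\epsilon)r=\bigl(1-4\epsilon+v(t-\tau)\bigr)v. \tag{5}$$
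Since $\epsilon q'+q=v(\epsilon p''+p')-p(\epsilon v''+v')$, equation (4) for $v$ is equivalent to the system
$$p^2y'=q,\qquad \epsilon q'+q=p^2(t)\,p(t-\tau)\,y(t-\tau)\bigl(1-y(t)\bigr). \tag{6}$$

**Lemma 1.** *(a) Let $(y,q)$ solve (6) on a half-line, with $0\le y\le1$ and with $q$ non-negative and bounded. Then $y$ tends to $0$ or to $1$ at the infinite end of the half-line.*

*(b) Let $v$ solve (4) for $t\ge0$, and suppose that*
$$0<y<1\ \text{ on }[-\tau,0],\qquad q(0)\ge0,\qquad r(0)>0. \tag{7}$$
*Then $0<y(t)<1$ and $0<q(t)\le\max\{q(0),M^3\}$ for all $t>0$, and $y(+\infty)=1$.*

*Proof.* (a) The function $y$ is monotone, so it has a limit $\ell$. The function $q=p^2y'$ is bounded and integrable. Integrating the second equation of (6), we see that $y(t-\tau)(1-y(t))$ is integrable as well. Hence $\ell(1-\ell)=0$.

(b) Suppose that $v$ has a first zero $t_0>0$. The right side of (5) is non-negative on $[0,t_0]$, so $r>0$ there. Then $e^{2t}v(t)$ increases on $[0,t_0]$, a contradiction. Thus $y<1$ for all $t\ge0$.

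Suppose that $y$ has a first zero $t_0>0$. The right side of the second equation of (6) is positive on $[0,t_0]$, so $q>0$ on $(0,t_0]$. Then $y$ increases there, again a contradiction.

Consequently $0<\epsilon q'+q<M^3$ for all $t\ge0$, which gives the bounds on $q$. Since $y$ increases from $y(0)>0$, part (a) yields $y(+\infty)=1$. ∎

### 2.2. Exponential series

The characteristic function of (4) at the equilibrium $1$ is
$$\chi(z)=\epsilon z^2+z-e^{-\tau z}.$$
For $\operatorname{Re}z\ge0$ we have $|1+\epsilon z|\ge\max\{1,\epsilon|z|\}$, and therefore
$$|\chi(z)|\ge\max\{|z|,\epsilon|z|^2\}-1. \tag{8}$$

Let $I$ be either $\mathbb Z$ or $\mathbb N_0^3\setminus\{0\}$, and let $n\mapsto z_n$ be an additive map from $I$ to $\{\operatorname{Re}z\ge0\}$. On the complex space $\ell^1(I)$, with norm $\|\cdot\|$, define
$$Q(w)_n=\sum_{j+k=n}w_jw_ke^{-\tau z_k}.$$
Clearly $\|Q(w)\|\le\|w\|^2$ and $\|Q(w)-Q(\tilde w)\|\le(\|w\|+\|\tilde w\|)\,\|w-\tilde w\|$.

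Suppose that $a\in\mathbb R$ and $w\in\ell^1(I)$ satisfy
$$\chi(z_n)w_n=a\,Q(w)_n \tag{9}$$
for all $n\in I$. Then $\sum|z_n|^2|w_n|<\infty$ by (8). Hence the series
$$v(t)=1+a\sum_{n\in I}w_ne^{z_nt},\qquad t\le0, \tag{10}$$
can be differentiated twice termwise, and (9) shows that it solves (4).

**Lemma 2.** *Let $B\subset I$ have at most three elements, and let $b$ be its indicator function. Suppose that $|\chi(z_n)|\ge\kappa>0$ for $n\notin B$, and that $|a|\le\kappa/16$. Then there is a unique $h\in\ell^1(I)$, with $h|_B=0$ and $\|h\|\le1$, such that $w=b+h$ satisfies (9) for all $n\notin B$. Moreover, $\|h\|\le16|a|/\kappa$.*

*Proof.* Put $\Phi(h)_n=aQ(b+h)_n/\chi(z_n)$ for $n\notin B$, and $\Phi(h)_n=0$ for $n\in B$. On the closed unit ball we have $\|b+h\|\le4$. Hence $\|\Phi(h)\|\le16|a|/\kappa\le1$, and $\Phi$ has Lipschitz constant at most $8|a|/\kappa\le1/2$. The Banach fixed point theorem applies. ∎

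## 3. Existence of asymptotically periodic semi-wavefronts for $c\ge2$

Here we prove Theorem 2. Put $p(t)=P(-ct)$ and let $T$ be a period of $p$. Evaluating (5), with $v=p$, at a minimum point of $p'+2p$, we find that $p'+2p>0$ everywhere.

For $j\ge3$, let $v_j$ be the solution of (4) on $[0,+\infty)$ whose initial data are those of $p$ multiplied by $1-1/j$. Then $y_j=1/j$ on $[-\tau,0]$, $q_j(0)=0$ and $r_j(0)>0$. By Lemma 1(b),
$$0<y_j<1,\qquad 0\le q_j\le M^3\qquad\text{on }[0,+\infty),$$
and $y_j(t_j)=1/2$ for some $t_j>0$. Continuous dependence on the data gives $y_j\to0$ uniformly on compact intervals, so $t_j\to+\infty$.

Write $t_j=k_jT+s_j$ with $k_j\in\mathbb N_0$ and $s_j\in[0,T)$. The pairs $(y_j,q_j)(\cdot+k_jT)$ solve the same system (6) on $[-k_jT,+\infty)$. They are uniformly bounded, and by (6) so are their derivatives. Along a subsequence, $s_j\to s_*$ and these pairs converge locally uniformly on $\mathbb R$. Passing to the limit in the integrated form of (6), we obtain a solution $(y,q)$ on $\mathbb R$ with
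$$0\le y\le1,\qquad 0\le q\le M^3,\qquad y(s_*)=1/2.$$
The function $y$ is non-decreasing, so Lemma 1(a) gives $y(-\infty)=0$ and $y(+\infty)=1$.

Thus $v=p(1-y)$ is a non-negative solution of (4). A zero of $v$ would be a double zero. This would force $v\equiv0$, because $v$ solves a linear ordinary differential equation with the coefficient $1-v(t-\tau)$. Hence $v>0$, and $\psi(t)=v(-t/c)$ has all the required properties. ∎

## 4. Proof of the first part of Theorem 1

We first find three non-resonant zeros of $\chi$. For $n\in\mathbb N_0^3$, write $|n|=n_1+n_2+n_3$.

**Lemma 3.** *Fix $\tau>3\pi/2$. For every sufficiently small $\epsilon>0$, the function $\chi$ has zeros $\lambda$ and $\mu=\alpha+i\beta$, with $0<\alpha<\lambda$ and $\beta>0$, such that the numbers $z_n=n_1\lambda+n_2\mu+n_3\bar\mu$ satisfy*
$$\kappa:=\inf_{|n|\ge2}|\chi(z_n)|>0.$$

*Proof.* First let $\epsilon=0$. The equation $z=e^{-\tau z}$ has a positive root $\lambda$. The number $\mu=\rho e^{i\theta}$ is also a root if
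$$\rho=e^{-(2\pi-\theta)\cot\theta},\qquad \tau=\frac{2\pi-\theta}{\rho\sin\theta}.$$
With this $\rho$, the last fraction equals $3\pi/2$ at $\theta=\pi/2$ and tends to $+\infty$ as $\theta\to0^+$. So a suitable $\theta\in(0,\pi/2)$ exists. At both roots $\chi'(z)=1+\tau z\ne0$. They therefore continue smoothly to small $\epsilon$, with
$$\frac{dz}{d\epsilon}\Big|_{\epsilon=0}=-F(z),\qquad F(z)=\frac{z^2}{1+\tau z}=\frac z\tau-\frac1{\tau^2}+\frac1{\tau^2(1+\tau z)}.$$

Every zero of $\chi$ satisfies
$$m(z):=|z|\,|1+\epsilon z|\,e^{\tau\operatorname{Re}z}=1.$$
In the right half-plane, $m$ is strictly increasing both in $\operatorname{Re}z$ and in $|\operatorname{Im}z|$. Hence $\lambda$ is the only positive zero, and $\alpha<\lambda$.

The last expression for $F$ shows that $\operatorname{Re}F(\mu)\le F(\alpha)$. So, at $\epsilon=0$,
$$\frac{d}{d\epsilon}\ln\frac\lambda\alpha\le-\frac{\lambda}{1+\tau\lambda}+\frac{\alpha}{1+\tau\alpha}<0.$$
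Consequently $\lambda/\alpha\notin\mathbb Z$ for all sufficiently small $\epsilon>0$.

Fix such an $\epsilon$ and let $|n|\ge2$. If $n_2\ne n_3$, then $\operatorname{Re}z_n>\alpha$ and $|\operatorname{Im}z_n|\ge\beta$, so $m(z_n)>m(\mu)=1$. If $n_2=n_3$, then $z_n=n_1\lambda+2n_2\alpha$ is positive and different from $\lambda$. In both cases $\chi(z_n)\ne0$. Finally, (8) gives $|\chi(z_n)|\ge|n|\alpha-1\to\infty$, so $\kappa>0$. ∎

Choose $c_*(\tau)>2$ so that Lemma 3 applies whenever $c>c_*(\tau)$, and fix such a $c$.

*Construction near $-\infty$.* Apply Lemma 2 with
$$I=\mathbb N_0^3\setminus\{0\},\qquad B=\{n:|n|=1\},\qquad a=-\min\{\kappa,1\}/16.$$
For $n\in B$ both sides of (9) vanish, so $w$ satisfies (9) for all $n$. By uniqueness, $w_{(n_1,n_3,n_2)}=\overline{w_{(n_1,n_2,n_3)}}$. The function
$$H(X)=|a|\sum_{n\in I}w_nX^n=|a|(X_1+X_2+X_3)+O(|X|^2)$$
is continuous on the closed unit polydisc of $\mathbb C^3$, analytic inside it, and bounded by $1/4$.

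For each $X$ in the polydisc, the sequence $(w_nX^n)$ also satisfies (9). For $\zeta\in\mathbb R^3$ with $|\zeta|<1$, put $\eta=\zeta_2+i\zeta_3$ and
$$y(t,\zeta)=H\bigl(\zeta_1e^{\lambda t},\,\eta e^{\mu t},\,\bar\eta e^{\bar\mu t}\bigr),\qquad t\le0. \tag{11}$$
By (10), $v(t,\zeta)=1-y(t,\zeta)$ is a real solution of (4) on $(-\infty,0]$. It satisfies $v\ge3/4$ there, and $v(-\infty,\zeta)=1$. We extend it to $\mathbb R$ by solving (4) forward.

*Behavior at $+\infty$.* Take $\zeta^0=(\sigma,0,0)$ with $\sigma>0$ small. By (11), both $y(t,\zeta^0)$ and $y'(t,\zeta^0)$ are positive and $O(\sigma)$ for all $t\le0$. Thus (7) holds for $p\equiv1$, with strict inequalities. These inequalities persist for $\zeta$ in an open ball $U\subset\{|\zeta|<1,\ \zeta_1>0\}$ centered at $\zeta^0$. By Lemma 1(b), $v(\cdot,\zeta)$ is positive and decreases to $0$ on $[0,+\infty)$. Hence $v(-t/c,\zeta)$ is a wavefront for each $\zeta\in U$.

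*Continuity.* Let $\zeta\to\zeta^*$ in $U$. By (11), $v(\cdot,\zeta)\to v(\cdot,\zeta^*)$ uniformly on $(-\infty,0]$, and $v'(0,\zeta)\to v'(0,\zeta^*)$. The convergence is therefore uniform on $(-\infty,T]$ for every $T>0$. For $t\ge T$ we have $0<v(t,\zeta)\le v(T,\zeta)$. Thus
$$\limsup_{\zeta\to\zeta^*}\ \sup_{t\in\mathbb R}|v(t,\zeta)-v(t,\zeta^*)|\le v(T,\zeta^*),$$
and the right side tends to $0$ as $T\to+\infty$.

*Injectivity.* Since $0<\alpha<\lambda$, formula (11) gives
$$y(t,\zeta)=2|a|\operatorname{Re}(\eta e^{\mu t})+o(e^{\alpha t}),\qquad t\to-\infty. \tag{12}$$
As $\beta>0$, the solution determines $\eta$. If $\zeta$ and $\tilde\zeta$ have the same $\eta$, then $\partial_1H(0)=|a|$ implies
$$y(t,\zeta)-y(t,\tilde\zeta)=(|a|+o(1))(\zeta_1-\tilde\zeta_1)e^{\lambda t},\qquad t\to-\infty.$$
So the solution determines $\zeta_1$ too.

*The monotone member.* If $\eta\ne0$, then $v$ oscillates around $1$ at $-\infty$ by (12). If $\eta=0$, then
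$$v(t,\zeta)=v\bigl(t+\lambda^{-1}\ln(\zeta_1/\sigma),\,\zeta^0\bigr)$$
near $-\infty$, and hence on all of $\mathbb R$. We have already seen that $v(\cdot,\zeta^0)$ decreases on both half-lines.

Composing $\zeta\mapsto v(-\cdot/c,\zeta)$ with an affine bijection $\Omega\to U$ gives the family required in the first part of Theorem 1. ∎

## 5. Proof of the second part of Theorem 1

In view of Theorem 2, we only need a sinusoidal periodic solution. Let $\tau>3\pi/2$ and set
$$\delta=\tau-3\pi/2+\epsilon,$$
so that $0<\epsilon<\delta$. All constants in the $O$-terms of this section are absolute.

**Lemma 4.** *There is $\delta_0>0$ such that, whenever $\delta<\delta_0$, equation (4) has a solution $p(t)=1+aW(\nu t)$, where $W$ is real and $2\pi$-periodic, and*
$$0<a=O(\sqrt\delta),\qquad \nu=1+O(\delta),\qquad \|W-2\cos\|_{C^2}=O(\sqrt\delta).$$

*Proof.* Take $I=\mathbb Z$, $B=\{1,-1\}$ and $z_k=i\nu k$, where $\nu\ge3/4$. We have $\chi(0)=-1$, and (8) gives $|\chi(z_k)|\ge|k|/4$ for $|k|\ge2$. So Lemma 2 applies with $\kappa=1/2$ and $0<a\le1/32$. It yields $w=b+h$ with $\|h\|\le32a$, and $w_{-k}=\overline{w_k}$ by uniqueness.

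For fixed $h$, the element $\Phi(h)\in\ell^1$ is continuous in $(a,\nu)$ by dominated convergence. Since the contraction is uniform, its fixed point is continuous in $(a,\nu)$ too. Moreover, (9) gives successively
$$\sum|k||h_k|\le4a\|Q(w)\|\le64a,$$
$$\sum k^2|h_k|\le4a\sum|k||Q(w)_k|\le8a\|w\|\sum|k||w_k|\le128a.$$
Thus $W(\theta)=\sum w_ke^{ik\theta}$ is real, and $\|W-2\cos\|_{C^2}=O(a)$.

It remains to satisfy (9) for $k=1$, since the equation for $k=-1$ is its complex conjugate. Put
$$\nu=1+\delta\xi,\qquad a=\sqrt{\delta s},$$
where $(\xi,s)$ ranges over the closed disc $D$ with center $(\xi_0,s_0)=(-6,10)/(9\pi+2)$ and radius $s_0/2$. Then
$$E:=e^{-i\nu\tau}=i+(\delta-\epsilon)+\tfrac{3\pi}2\delta\xi+O(\delta^2),$$
and so
$$\chi(i\nu)=\delta\Bigl(-1+\bigl(i-\tfrac{3\pi}2\bigr)\xi\Bigr)+O(\delta^2),\qquad \chi(2i\nu)=1+2i+O(\delta).$$
We have $Q(w)=Q(b)+O(a)$, with $Q(b)_0=E+\bar E=O(\delta)$ and $Q(b)_2=E$. Hence (9) for $k=0,2$ gives
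$$h_0=O(\delta),\qquad h_2=\frac{ia}{1+2i}+O(\delta).$$
Therefore
$$Q(w)_1=(1+E)h_0+(E^2+\bar E)h_2+O(a^2)=-\frac{1+3i}{5}\,a+O(\delta).$$

After division by $\delta$, the equation $\chi(i\nu)=aQ(w)_1$ takes the form
$$A(\xi,s):=-1+\Bigl(i-\frac{3\pi}2\Bigr)\xi+\frac{1+3i}5\,s=R(\xi,s),$$
where $R:D\to\mathbb C$ is continuous and $R=O(\sqrt\delta)$. The map $A:\mathbb R^2\to\mathbb C$ is an affine bijection, and $A(\xi_0,s_0)=0$. For small $\delta$, the map $A^{-1}\circ R$ therefore sends $D$ into itself, and it has a fixed point by Brouwer's theorem.

At this point (9) holds for all $k$. So $p$ solves (4) for $t\le0$, and by periodicity on all of $\mathbb R$. ∎

To finish the proof, decrease $\delta_0$ if necessary. Then $p>0$ and $W(0)>0>W(\pi)$, so $p$ oscillates around $1$. Modulo $2\pi$, the derivative $W'=-2\sin+O(\sqrt\delta)$ can vanish only in the intervals $|\theta|<\pi/4$ and $|\theta-\pi|<\pi/4$. It changes sign in each of them, and $W''=-2\cos+O(\sqrt\delta)$ does not vanish there. Thus $W$ has exactly two critical points in $[0,2\pi)$, a maximum and a minimum. In particular, its minimal period is $2\pi$.

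Now let $3\pi/2<\tau<3\pi/2+\delta_0$, and enlarge $c_*(\tau)$ so that $\delta<\delta_0$ for all $c>c_*(\tau)$. Then $\psi_\infty(t)=p(-t/c)$ is a positive sinusoidal solution of (3) with minimal period
$$\omega(c)=2\pi c/\nu=2\pi c\,(1+O(\delta)).$$
Theorem 2 with $P=\psi_\infty$ provides a semi-wavefront $\psi$ such that $\psi-\psi_\infty\to0$ at $+\infty$. It is proper because $\psi_\infty$ is not constant. This completes the proof of Theorem 1. ∎

**Remark.** The proof gives $s=s_0+O(\sqrt\delta)$, so the amplitude of $p$ is asymptotic to $\sqrt{40\delta/(9\pi+2)}$ as $\delta\to0$. In the limit $\epsilon=0$, this agrees with the normal form computation of [3] quoted in [7, Section 6].
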